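\documentclass{amsart}
\usepackage{amsthm,amssymb,amsfonts,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{up}[ut]{Proposition}
\newtheorem{uc}[ut]{Corollary}
\theoremstyle{definition}
\newtheorem{ue}{Example}
\newtheorem{uq}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Weak chainability of plane dendroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum is \textit{weakly chainable} if it is a continuous image of a chainable continuum, or equivalently of the pseudo-arc. Answering a question from the problem list edited by Prajs, we show that every plane dendroid is weakly chainable. More generally, if $X$ is any arcwise connected plane continuum, then the boundary of each complementary domain of $X$ is weakly chainable. So is $X$ itself, provided that its complementary domains are finite in number or have diameters tending to $0$.
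\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{continuum} we mean a nonempty metric space that is compact and connected. A continuum is \textbf{weakly chainable} if some chainable continuum maps onto it. These spaces were characterized by Lelek \cite{lel} and Fearnley \cite{fea}, and they are exactly the continuous images of the pseudo-arc.

Suppose that every two points of a continuum are joined by a path. If the paths can be drawn from an equicontinuous family, then the continuum is an image of the Cantor fan \cite{kup} and is therefore weakly chainable. This covers Peano continua and smooth dendroids. But it already fails to cover a plane fan whose $n$th leg zigzags $n$ times along a limit leg. Oversteegen and Tymchatyn \cite{ot} found another sufficient condition, span zero, which excludes triods. Fixed point theory gives a further reason to compare the two notions. A non-separating plane continuum has the fixed point property if it is arcwise connected (Hagopian \cite{hag1}), and also if it is weakly chainable (Minc \cite{min}). The following problem is recorded in \cite{pra}.

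\begin{uq}
Is every plane dendroid weakly chainable? What about every arcwise connected plane continuum?
\end{uq}

We will answer the first part affirmatively. We will also answer the second part for all continua with only finitely many complementary domains above each positive size. In particular, the continua in Hagopian's theorem are among those in Minc's. The case of infinitely many large complementary domains is left open.

Our plan has a parallel in Lipham's study of meager composants \cite[Propositions 1 and 2, Theorem 7]{lip}. There, pieces of a continuum that crowd toward a point accumulate on a thinner subcontinuum, thin continua are spliced together, and the only obstruction is an indecomposable subcontinuum. We work on a complementary domain. The pieces of the domain that crowd toward a prime end accumulate on a smaller continuum. We borrow a linear structure from each of these smaller continua and then splice the structures. The induction is arranged as in Bing's work on hereditarily decomposable chainable continua \cite{bin}. The main new ingredient is the class of \textit{untangled} functions, which makes the splicing possible.

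\subsection*{Outline of the paper}
Arcwise connectedness enters the argument only through the two propositions of Section 3. Let $X$ be an arcwise connected plane continuum.
\begin{itemize}
\item Section 4 introduces untangled functions and the operations that preserve them.
\item Section 5 shows how to unfold such a function so that it takes its extreme values on two given external rays.
\item Section 6 uses this to put a linear coordinate along the boundary of a complementary domain of $X$.
\item Section 7 deduces that this boundary is weakly chainable, which settles the case of dendroids.
\item Section 8 passes from the boundaries to $X$ itself.
\end{itemize}

\section{Definitions and basic notions}

A continuum is \textbf{chainable} if it is an inverse limit of arcs; see \cite[Chapter XII]{nad} for equivalent definitions. A \textbf{dendroid} is an arcwise connected continuum in which any two subcontinua have connected intersection. A nondegenerate continuum is \textbf{indecomposable} if it is not a union of two proper subcontinua. The \textbf{complementary domains} of $X\subset\C$ are the components of $\C\setminus X$.

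Through Section 6, $K\subset\C$ is a nondegenerate arcwise connected continuum with connected complement, and $B$ is the continuum $\partial K$. For a nondegenerate subcontinuum $Y$ of $B$, let $\Omega_Y$ be the unbounded complementary domain of $Y$. It contains $\Omega_B=\C\setminus K$, and therefore $\partial\Omega_Y=Y$. Choose a conformal map $\varphi_Y$ of $\{|z|>1\}$ onto $\Omega_Y$ which fixes $\infty$. On the upper half-plane $\HH$ put
$$E_Y(z)=\varphi_Y(e^{-iz}).$$
Then $E_Y:\HH\to\Omega_Y$ is a covering map whose deck transformations are the translations by $2\pi\Z$. We need three classical facts \cite{pom}.
\begin{enumerate}[label=(P\arabic*)]
\item For a sequence in $\HH$, the distance from $E_Y(z_n)$ to $Y$ tends to $0$ if and only if $\im z_n\to0$.
\item (Fatou) For a dense set of $a\in\R$, the point $E_Y(a+iy)$ converges as $y\to0$. We then say that the vertical ray at $a$ \textbf{lands}, and we call the limit its \textbf{landing point}.
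\item (Koebe) For each $\eta>0$ there is $\delta>0$ such that every path $\gamma$ in $\HH$ with $\diam E_Y(\gamma)<\delta$ has diameter less than $\eta$.
\end{enumerate}
The \textbf{impression} at $\theta\in\R$ is the following subcontinuum of $Y$:
$$I_Y(\theta)=\bigcap_{r>0}\overline{E_Y\big(\{z\in\HH:|z-\theta|<r\}\big)}.$$

A \textbf{box} is a set $S=[a,b]\times(0,h)\subset\HH$ with $a<b$. Its \textbf{height} is $h$, and its \textbf{sides} are $\{a\}\times(0,h)$ and $\{b\}\times(0,h)$. To \textbf{lower} a box is to decrease $h$, restricting any functions defined on it. We write $\inte S$ for the interior of $S$ in the plane.

Let $\alpha$ and $\beta$ be plane paths, neither of which passes through an end of the other. Then $\alpha\cdot\beta\in\Z/2$ denotes their \textbf{intersection number}, the parity of the number of crossings after a small generic perturbation. It is additive under subdivision. It is unchanged by homotopies through such pairs, and by embeddings of an open set containing both paths. If $\alpha$ is closed, then $\alpha\cdot\beta$ is the sum modulo $2$ of the winding numbers of $\alpha$ about the two ends of $\beta$.

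\section{Limit propositions}

The first proposition says that the limit continua we will meet are smaller than the continuum we started with. The second says that nothing spirals onto them.

\begin{up}\label{imp}
If $Y$ is a nondegenerate subcontinuum of $B$, then $I_Y(\theta)\neq Y$ for every $\theta$.
\end{up}

\begin{proof}
Hagopian \cite{hag2} proved the following. If a plane continuum has finitely many complementary domains, and every two of its points lie in a hereditarily decomposable subcontinuum, then its boundary contains no indecomposable continuum. This applies to $K$, so $Y$ contains no indecomposable continuum. Rutt \cite{rut} proved that if an impression of a simply connected domain is the whole boundary, then that boundary is indecomposable or is a union of two indecomposable continua. Apply this to $\Omega_Y\cup\{\infty\}$.
\end{proof}

\begin{up}\label{wind}
Let $Z\subset Y$ be nondegenerate subcontinua of $B$. There is an injective holomorphic map $F:\HH\to\HH$ such that $E_Z\circ F=E_Y$ and $\re F(z)-\re z$ is bounded.
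\end{up}

\begin{proof}
Let $F$ be any lift of the inclusion $\Omega_Y\subset\Omega_Z$. Since $\varphi_Z^{-1}\circ\varphi_Y$ is conformal at $\infty$, we have $F(z+2\pi)=F(z)+2\pi$, and $F(z)-z$ has a finite limit as $\im z\to\infty$. The first of these facts implies that $F$ is injective. Put $d(z)=\re F(z)-\re z$.

Call a path connected set $A\subset\HH$ a \textit{barrier} if it has bounded real part and contains points of arbitrarily small and arbitrarily large imaginary part. We claim that it suffices to find a barrier $A$ such that $F^{-1}(A)$ has bounded real part. Given such an $A$, choose $M$ so that $|\re|<M$ on $A$, and so that $|d|<M$ both on $F^{-1}(A)$ and at all sufficiently high points. By periodicity $|d|<M$ on $F^{-1}(A+2\pi\Z)$. A path in $\HH$ whose real part changes by more than $2M+2\pi$ crosses a vertical strip containing a translate $A+2\pi k$, and so it meets that translate. Now move vertically upward from any $z$ until $|d|\leq M$ for the first time. Before that time the image under $F$ misses $A+2\pi\Z$. Hence $|d(z)|\leq3M+2\pi$, which proves the claim.

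\begin{enumerate}[leftmargin=50pt]
\item[\underline{Case 1}:] $Y=B$. Let $R$ be a vertical ray that lands. Follow $E_B(R)$ from $\infty$ to its landing point, continue along an arc of $K$ that leads to $Z$, and keep only the part before the first point outside $\Omega_Z$. This curve in $\Omega_Z$ converges to a point of $Z$. Let $A$ be its lift under $E_Z$ which contains $F(R)$. By (P1) and (P3), $A$ is a barrier. The arc of $K$ misses $\Omega_B$, so $F^{-1}(A)=R$.

\smallskip

\item[\underline{Case 2}:] $Y$ is arbitrary. Let $G$ be a lift for the pair $Y\subset B$. Then $F\circ G$ is a lift for the pair $Z\subset B$. Put $T=[0,2\pi]\times(0,\infty)$ and $A=F(G(T))$. By Case 1, both $A$ and $F^{-1}(A)=G(T)$ have bounded real part. Since $E_Z(A)=\Omega_B$ accumulates on $Z$ and at $\infty$, the set $A$ is a barrier.\qedhere
\end{enumerate}
\end{proof}

\section{Untangled functions}

We now isolate two properties that the horizontal coordinate has on any copy of a box in the plane. Unlike injectivity, they will survive folding.

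Let $g$ be a continuous real function on a subset of the plane, and let $s<t$. An \textbf{$(s,t)$-pair} consists of paths $\alpha$ and $\beta$ in the domain of $g$ such that
\begin{align*}
&g>s\text{ along }\alpha,\text{ and }g\geq t\text{ at both ends of }\alpha;\\
&g<t\text{ along }\beta,\text{ and }g\leq s\text{ at both ends of }\beta.
\end{align*}
We say that $g$ is \textbf{uncrossed} if $\alpha\cdot\beta=0$ for all $s<t$ and all $(s,t)$-pairs.

A closed subset of a box $S$ is \textbf{loose} if none of its components is a compact subset of $\inte S$. Note that a closed set which is a union of components of loose sets is loose. A continuous function $g:S\to\R$ is \textbf{untangled} if it is uncrossed and all the sets $\{g\leq t\}$ and $\{g\geq t\}$ are loose.

Constant functions are untangled. If $g$ is untangled and $\kappa:\R\to\R$ is continuous and monotone, then $\kappa\circ g$ is untangled, because it gives rise to no new pairs and no new proper sets of the above form. In particular we may rescale $g$, change its sign, or truncate it.

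\begin{ul}\label{tools}
Let $g$ be continuous on a box $S$, with all the sets $\{g\leq t\}$ and $\{g\geq t\}$ loose. Let $(\alpha,\beta)$ be an $(s,t)$-pair.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The number $\alpha\cdot\beta$ does not change if $\alpha$ is replaced by a path in $\{g>s\}$ with the same ends, or $\beta$ by a path in $\{g<t\}$ with the same ends.
\item If $g$ is uncrossed on $\{s<g<t\}$, then $\alpha\cdot\beta=0$.
\item If $g$ is uncrossed on each of $\{g<m\}$ and $\{g>m\}$, and $\{g>m\}$ is connected, then $g$ is untangled.
\end{enumerate}
\end{ul}

\begin{proof}
(a) The old and new $\alpha$ form a closed path $J$ in $\{g>s\}$. Let $C$ be the component of $\{g\leq s\}$ containing an end of $\beta$. If $J$ wound around that end, then $C$ would lie in a bounded complementary domain of $J$. As $S$ is convex, $C$ would be a compact subset of $\inte S$. So both winding numbers are $0$. The argument for $\beta$ is the same.

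(b) Choose $s<s'<t'<t$ so that $g>s'$ along $\alpha$ and $g<t'$ along $\beta$. Among the maximal parameter intervals on which $g\circ\alpha<t'$, only finitely many have images that meet $\beta$. Their closures give subpaths $\alpha_k$ with ends at level $t'$. In the same way we obtain subpaths $\beta_l$ with ends at level $s'$. Each $(\alpha_k,\beta_l)$ is an $(s',t')$-pair in $\{s<g<t\}$. Hence $\alpha\cdot\beta=\sum\alpha_k\cdot\beta_l=0$.

(c) By (b) we need only consider $s<m<t$. The set $\{g>m\}$ is open in $S$ and connected, so it is path connected. By (a) we may assume that $\alpha$ lies in it. Now $(\alpha,\beta)$ is an $(m,t)$-pair, and (b) applies.
\end{proof}

\begin{ul}\label{ops}
Each of the following functions is untangled.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{(Pullback)} The function $g\circ F$ on a box $S$, where $F:\HH\to\HH$ is an embedding and $g$ is untangled on a box $S'\supset F(S)$.
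\item \textnormal{(Flip)} The function $f$ equal to $2m-g$ on $W$ and to $g$ elsewhere, where $g\leq m$ is untangled and $W$ is a component of $\{g<m\}$.
\item \textnormal{(Splice)} The union $g$ of untangled functions $g_\nu:S_\nu\to[\ell_{\nu-1},\ell_\nu]$, $1\leq\nu\leq k$. Here $S_\nu=[a_{\nu-1},a_\nu]\times(0,h)$, the numbers $\ell_\nu$ increase strictly, and $g_\nu$ equals $\ell_{\nu-1}$ on the left side of $S_\nu$ and $\ell_\nu$ on the right side.
\end{enumerate}
\end{ul}

\begin{proof}
(a) Intersection numbers are preserved by $F$, so $g\circ F$ is uncrossed. Suppose that a component $C$ of $\{g\circ F\leq t\}$ is a compact subset of $\inte S$. By local compactness, $C$ lies in a compact subset of $\inte S$ which is open in $\{g\circ F\leq t\}$. The image of that set is a nonempty compact subset of $\inte S'$ which is open in $\{g\leq t\}$. This contradicts looseness. The sets $\{g\circ F\geq t\}$ are treated likewise.

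(b) The function $f$ is continuous because $g=m$ on the boundary of $W$. Let $W'$ be the union of the other components of $\{g<m\}$. Each of the sets $\{f\leq t\}$ and $\{f\geq t\}$ has one of the forms
$$\{g\leq s\}\cap W,\quad\{g\leq s\}\cap W'\quad(s<m),\qquad\{g\geq s\}\cup W,\quad\{g\geq s\}\cup W'\quad(s\leq m).$$
All of these are unions of components of loose sets. Since $\{f>m\}=W$, Lemma \ref{tools}(c) finishes the proof.

(c) A component of $\{g\leq t\}$ or $\{g\geq t\}$ that meets a side of some $S_\nu$ contains that side, so it is not compact. Any other component is a component of the corresponding set for some $g_\nu$ and lies in $\inte S_\nu$, so it is not compact either.

Now consider an $(s,t)$-pair. If no $\ell_\nu$ lies in $(s,t)$, then $\{s<g<t\}$ lies in a single box and Lemma \ref{tools}(b) applies. If $s<\ell_\nu<t$, then the ends of $\alpha$ lie strictly to the right of $a_\nu$, where $g\geq\ell_\nu$. The ends of $\beta$ lie strictly to the left, where $g\leq\ell_\nu$. By Lemma \ref{tools}(a) we may replace both paths by straight segments, and these are disjoint.
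\end{proof}

By part (a), the restriction of an untangled function to a smaller box is untangled. The next lemma is the reason for the definition. It is analogous to the linear ordering of the wings of a prime end found by Ursell and Young \cite{uy}.

\begin{ul}[No forks]\label{fork}
Let $g$ be untangled on $S$, and suppose that $s<g<t$ on a side $R$. After lowering $S$, at least one of the following does not exist:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item a path in $\{g>s\}$ from $R$ to $\{g=t\}$;
\item a path in $\{g<t\}$ from $R$ to $\{g=s\}$.
\end{enumerate}
\end{ul}

\begin{proof}
Otherwise we can choose paths $\pi_1,\pi_2,\pi_3,\pi_4$ of types (i), (ii), (i), (ii), each lying entirely below the lowest point of the one before. We may assume that each meets $R$ only at its initial point. Let $\alpha$ run backward along $\pi_1$, down $R$, and forward along $\pi_3$. Form $\beta$ from $\pi_2$ and $\pi_4$ in the same way. This is an $(s,t)$-pair. Push the vertical part of $\beta$ slightly out of $S$. Then $\beta$ meets $\alpha$ only at the initial point of $\pi_2$, where it crosses the vertical part of $\alpha$. Hence $\alpha\cdot\beta=1$, a contradiction.
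\end{proof}

\section{Pinned coordinates}

Fix $\varepsilon>0$ and a nondegenerate subcontinuum $Y$ of $B$, and write $E=E_Y$. A function $g$ on a box $S$ is \textbf{admissible} if it is bounded and untangled, and there is a constant $L$ such that
\begin{equation}\label{lip}
|g(z)-g(z')|\leq L\diam E(\gamma)\quad\text{for every path $\gamma$ in $S$ from $z$ to $z'$.}
\end{equation}
Such a function has a limit along each side that lands. Truncations, flips and splices of admissible functions are admissible. To check \eqref{lip} for the last two, with a larger constant, cut the path where it meets the level of the flip or the sides of the boxes.

An admissible $g$ is a \textbf{coordinate} (for $Y$) if there is a continuous $w:\R\to\C$ with
$$\sup_{z\in S}|w(g(z))-E(z)|<\varepsilon.$$
By uniform continuity of $w$ on bounded sets, coordinates have the following stability.
\begin{enumerate}
\item[($*$)] If $g$ is a coordinate and $\eta$ is small enough, then every admissible $f$ satisfying $|\zeta\circ f-g|\leq\eta$ for some continuous $\zeta:\R\to\R$ is a coordinate. The same $\eta$ works on all lower boxes.
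\end{enumerate}

Suppose that both sides of $S$ land. A coordinate $g$ is \textbf{pinned} if its range is a nondegenerate interval $[\ell,\ell']$, it equals $\ell$ on the left side and $\ell'$ on the right side, and $w$ can be chosen so that $w(\ell)$ and $w(\ell')$ are the respective landing points. Pinned coordinates on adjacent boxes of equal height can be spliced, after adding constants, into a coordinate on the union. Our aim in this section is to pin an arbitrary coordinate. We first move one side to an end of the range.

\begin{ul}[Unfolding]\label{unfold}
Let $g\leq m$ be admissible on $S$, let $R$ be a side that lands, and let $\eta>0$. After lowering $S$, there are an admissible $f$, a continuous $\zeta:\R\to\R$, and a connected set $W$ which is empty or contains $R$, such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|\zeta\circ f-g|\leq\eta$;
\item $f=g$ off $W$, and $g<m\leq f$ on $W$;
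\item the limit of $f$ along $R$ is $\sup f$.
\end{enumerate}
\end{ul}

\begin{proof}
Let $r$ be the limit of $g$ along $R$. If $r=m$, take $f=g$ and $W=\varnothing$. Otherwise, after an affine change of scale, we may assume that $\eta\geq1$, that $m$ is an integer, and that $r$ is not. Lower $S$ so that $g$ takes no integer value on $R$. For $k\in\Z$ let $W(k)$ be the component of $\{g\neq k\}$ containing $R$. Since $g$ is bounded, finitely many applications of Lemma \ref{fork} let us assume the following.
\begin{enumerate}
\item[($\dagger$)] If $k$ and $l$ are integers on opposite sides of $r$, and $g$ takes the value $l$ on $W(k)$, then $g$ omits the value $k$ on $W(l)$.
\end{enumerate}

Put $m_0=m$. Given $m_n$, write $W_n=W(m_n)$. If $g(W_n)$ contains integers on the side of $r$ opposite to $m_n$, let $m_{n+1}$ be the one farthest from $r$. By ($\dagger$), $g$ omits $m_n$ on $W_{n+1}$. Hence $W_{n+1}\subset W_n$, and $m_{n+2}$, if defined, is strictly closer to $r$ than $m_n$ is. The process therefore stops at some $m_N$. Let $m_{N+1}$ be the integer nearest to $r$ on the \textit{same} side as $m_N$; possibly $m_{N+1}=m_N$. Since the sets $W_n$ are connected,
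\begin{equation}\label{range}
|g-m_n|<|m_{n+1}-m_n|+1\quad\text{on }W_n,\qquad0\leq n\leq N.
\end{equation}

Put $\ell_0=m$ and $\ell_{n+1}=\ell_n+|m_{n+1}-m_n|$. We construct admissible functions $f_0,\dots,f_N$ such that
$$f_n=\ell_n+|g-m_n|\ \text{ on }W_n,\qquad f_n\leq\ell_n\ \text{ off }W_n.$$
Let $f_0$ be the flip of $g$ on $W_0$. Suppose that $f_n$ is given and $n<N$. On $W_{n+1}$ the values of $g$ lie strictly between $m_n$ and $m_{n+1}$, so $f_n<\ell_{n+1}$ there. On the boundary of $W_{n+1}$ in $S$ we have $g=m_{n+1}$, and hence $f_n=\ell_{n+1}$. Thus $W_{n+1}$ is a component of $\{f_n<\ell_{n+1}\}$. Let $f_{n+1}$ be the flip of $\min\{f_n,\ell_{n+1}\}$ on $W_{n+1}$, at level $\ell_{n+1}$. It has the required form.

Finally let $f=\min\{f_N,\ell_{N+1}\}$ and $W=W_0$. Property (b) is clear. The limit of $f_N$ along $R$ is $\ell_N+|r-m_N|>\ell_{N+1}$, which gives (c). Let $\zeta$ be the identity up to $\ell_0$, affine on each $[\ell_n,\ell_{n+1}]$ with $\zeta(\ell_n)=m_n$, and constant beyond $\ell_{N+1}$. On $W_n\setminus W_{n+1}$, or on $W_N$ when $n=N$, we have
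$$f=\min\big\{\ell_n+|g-m_n|,\ \ell_{n+1}\big\}.$$
So $\zeta\circ f=g$ except where this minimum truncates, and there the difference is less than $1$ by \eqref{range}. This proves (a).
\end{proof}

\begin{ut}[Pinning]\label{pin}
Suppose that both sides of $S$ land and that $S$ carries a coordinate. After lowering, $S$ carries a pinned coordinate.
\end{ut}

\begin{proof}
Let $g$ be a coordinate on $S$.

\smallskip

\noindent\underline{Step 1}: \textit{We find a coordinate that tends to its infimum along the left side and to its supremum along the right side.}

Let $m$ and $M$ be the lower and upper limits of $g(z)$ as $\im z\to0$. If $m=M$, then by ($*$) a constant function on a lower box will do. Suppose $m<M$. Choose $m<s<t<M$ with $s$ and $t$ so close to $m$ and $M$ that, after lowering $S$, the truncation of $g$ to $[s,t]$ is a coordinate.

We claim that $S$ contains a half-open arc $\tau$ along which $\im z\to0$ and $g>t$. Take $z_n\in S$ with $\im z_n\to0$ and $g(z_n)\to M$. Join $E(z_n)$ to a nearest point of $Y$ by a segment, omit that point, and lift the segment to an arc $\tau_n$ starting at $z_n$. By (P1) the lengths of the segments tend to $0$, as do the heights of the arcs $\tau_n$, and $\im z\to0$ along each $\tau_n$. If infinitely many $\tau_n$ stay in $S$, then by \eqref{lip} one of them serves as $\tau$. Otherwise infinitely many first leave $S$ through the same side. Then \eqref{lip} shows that $g$ tends to $M$ along that side, and a tail of the side serves as $\tau$. In the same way we get an arc $\sigma$ along which $\im z\to0$ and $g<s$.

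Lower $S$ and shorten the two arcs so that each crosses $S$ from top to bottom. They are disjoint, so one lies to the left of the other. Replacing $g$ by $-g$ if necessary, assume that $\sigma$ is to the left of $\tau$. Now truncate $g$ to $[s,t]$, so that $g=s$ on $\sigma$ and $g=t$ on $\tau$.

Apply Lemma \ref{unfold} to $g\leq t$ and the right side, with $\eta$ as in ($*$). We obtain a coordinate $f\geq s$ which tends to its supremum along the right side. The set $W$ misses $\tau$, so it misses $\sigma$, and therefore $f=s$ on $\sigma$. Next apply the lemma to $-f\leq-s$ and the left side, and change the sign back. This time $W$ misses $\sigma$, so it misses the right side. The new values on $W$ are at most $s$. The resulting coordinate has both of the required limits.

\smallskip

\noindent\underline{Step 2}: \textit{We attach the landing points.}

Let $x$ and $x'$ be the left and right landing points. If the coordinate from Step 1 is not constant, truncate it slightly at both ends of its range, using ($*$). Call the result $f$, and let $[\ell,\ell']$ be its range.

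For a small $\delta\in(0,\varepsilon)$, lower $S$ so that $|E-x'|<\delta/2$ on the right side. Let $D'$ be the component of $\{z\in S:|E(z)-x'|<\delta\}$ containing that side. Define $D$ in the same way on the left. Apply \eqref{lip} to the function before truncation. It shows that, if $\delta$ is small enough, then $f=\ell$ on $D$ and $f=\ell'$ on $D'$. By (P3) we may also assume that $D$ and $D'$ have disjoint closures and that $E$ is injective on a neighborhood of each. Put
$$u=\min\big\{1,\ 2-2|E-x'|/\delta\big\}\ \text{ on }D',\qquad u=0\ \text{ off }D'.$$
Then $f+u$ is continuous and bounded, satisfies \eqref{lip}, and equals its maximum $\ell'+1$ on the right side. Let us check that it is untangled.

The level sets of $|E-x'|$ in $S$ are loose. Indeed, a compact component inside $\inte S$ would be a closed curve, which is impossible because $E-x'$ is holomorphic, nonconstant and nowhere zero. Each set $\{f+u\leq t\}$ or $\{f+u\geq t\}$ is either the corresponding set for $f$, or a union of components of level sets of $|E-x'|$. So all these sets are loose.

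Next, $|E-x'|$ is uncrossed on $D'$. To see this, take an $(s,t)$-pair $(\alpha,\beta)$ for that function, and close up $E\circ\beta$ with a straight segment. The segment lies within distance $s$ of $x'$, so it misses $E\circ\alpha$. The resulting closed path lies in the open disk of radius $t$ about $x'$, while the ends of $E\circ\alpha$ do not. Hence $\alpha\cdot\beta=(E\circ\alpha)\cdot(E\circ\beta)=0$. Since $\{f+u>\ell'\}=D'$, Lemma \ref{tools}(c) shows that $f+u$ is untangled.

Let $w$ witness that $f$ is a coordinate. Redefine $w$ beyond $\ell'$ so that on $[\ell',\ell'+1]$ it runs straight from $w(\ell')$ to $x'$, and stays at $x'$ afterward. For $z\in D'$, every point of this segment is within $\max\{|w(f(z))-E(z)|,\delta\}$ of $E(z)$. Thus $f+u$ is a coordinate. Subtracting the analogous function on $D$ makes it pinned.
\end{proof}

\section{Existence of coordinates}

Keep $\varepsilon$ fixed. Call a subcontinuum $Z$ of $B$ \textbf{good} if it has an open neighborhood $N\subset\C$ with the following property: for every nondegenerate continuum $Y$ with $Z\subset Y\subset B$, every box $S$ with $E_Y(S)\subset N$ carries a coordinate for $Y$.

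Single points are good. For these, take $N$ to be a disk of radius $\varepsilon/2$ and use constant coordinates.

\begin{ul}\label{transfer}
Let $Z$ be a nondegenerate subcontinuum of $B$. If there is $h>0$ such that every box of height $h$ carries a coordinate for $Z$, then $Z$ is good.
\end{ul}

\begin{proof}
Put $N=\C\setminus E_Z(\{\im z\geq h\})$. Suppose that $Z\subset Y\subset B$ and $E_Y(S)\subset N$, and let $F$ be given by Proposition \ref{wind}. Then $F(S)$ has bounded real part and lies below height $h$. So it is contained in a box that carries a coordinate $g$ for $Z$. By Lemma \ref{ops}(a) and the identity $E_Z\circ F=E_Y$, the function $g\circ F$ is a coordinate for $Y$ on $S$.
\end{proof}

\begin{ut}[Coordinates exist]\label{exist}
Every subcontinuum of $B$ is good.
\end{ut}

\begin{proof}
Suppose that a chain of subcontinua of $B$ has a good intersection, with neighborhood $N$. By compactness some member of the chain lies in $N$, and the same $N$ shows that this member is good. So if the theorem fails, Zorn's lemma gives a subcontinuum $Y$ which is not good, although all of its proper subcontinua are. It is nondegenerate.

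By Proposition \ref{imp}, every impression $I_Y(\theta)$ is good. For small $r$, the map $E_Y$ takes the box $[\theta-r,\theta+r]\times(0,r)$ into the corresponding neighborhood of $I_Y(\theta)$. That box therefore carries a coordinate for $Y$. By compactness and (P2) there are landing rays at
$$a_0<a_1<\dots<a_k=a_0+2\pi$$
such that each $[a_{\nu-1},a_\nu]$ is the base of a box carrying a coordinate. By Theorem \ref{pin} we may assume that these coordinates are pinned and that the boxes have a common height $h$.

The translates of these boxes by $2\pi\Z$ carry pinned coordinates too. Splicing finitely many of them and restricting, we obtain a coordinate on any given box of height $h$. By Lemma \ref{transfer}, $Y$ is good. This is a contradiction.
\end{proof}

\section{Boundaries and dendroids}

Let $\mathcal R$ be the set of continuous self-maps of $[0,1]$ that fix $0$ and $1$. For paths $\gamma,\gamma':[0,1]\to\C$ put
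$$\rho(\gamma,\gamma')=\inf_{u,v\in\mathcal R}\ \sup_{0\leq t\leq1}|\gamma(u(t))-\gamma'(v(t))|.$$
This is the non-monotone Fr\'echet distance \cite{ag}. Clearly $\rho(\gamma,\gamma\circ u)=0$ for $u\in\mathcal R$. The mountain climbing theorem \cite{sz} says that if $u,v\in\mathcal R$ are piecewise linear and constant on no interval, then $u\circ u'=v\circ v'$ for some $u',v'\in\mathcal R$. By approximation, it yields the triangle inequality for $\rho$.

Identify paths at distance $0$, and call the points of the completion \textbf{generalized paths}. The endpoints of a path, and its image in the Hausdorff metric, depend on the path in a $1$-Lipschitz way. So a generalized path has two endpoints and a \textbf{trace}, which is a continuum. Reversal and concatenation also extend to generalized paths. The distance between two concatenations is at most the largest distance between corresponding factors.

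The next lemma is a form of the criteria of Lelek and Fearnley. Mountain climbing is used for a similar purpose in \cite{ot}.

\begin{ul}\label{trace}
The trace of a generalized path is weakly chainable.
\end{ul}

\begin{proof}
Let paths $\gamma_n$ converge to the generalized path, with $\rho(\gamma_n,\gamma_{n+1})<2^{-n}$. Put $f_1=\gamma_1$. Given a path $f_n$ at distance $0$ from $\gamma_n$, there are $p_n,v\in\mathcal R$ such that $f_{n+1}=\gamma_{n+1}\circ v$ satisfies
\begin{equation}\label{cauchy}
|f_n\circ p_n-f_{n+1}|<2^{-n}.
\end{equation}
Let $P$ be the inverse limit of the maps $p_n$. Its projections $\pi_n:P\to[0,1]$ are onto. The maps $f_n\circ\pi_n$ converge uniformly, and their limit maps $P$ onto the trace.
\end{proof}

\begin{ut}[Boundaries]\label{bdry}
If $H$ is a complementary domain of an arcwise connected plane continuum $X$, then $\partial H$ is the trace of a generalized path. In particular, $\partial H$ is weakly chainable.
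\end{ut}

\begin{proof}
We may assume that $X$ is nondegenerate. First let $H$ be unbounded, and put $K=\C\setminus H$. This continuum is arcwise connected, since each point of $K\setminus X$ is joined within $K$ to a nearest point of $X$ by a segment. So the preceding sections apply, with $B=\partial H$.

Choose $a$ so that the vertical ray at $a$ lands, and consider the closed curves
$$\gamma_y(t)=E_B(a+2\pi t+iy),\qquad0\leq t\leq1.$$
Let $\varepsilon>0$. By Theorems \ref{exist} and \ref{pin}, some box $[a,a+2\pi]\times(0,h)$ carries a pinned coordinate $g$. Rescale its range to $[0,1]$, and restrict the associated $w$ to $[0,1]$. For $y<h$ the map $t\mapsto g(a+2\pi t+iy)$ belongs to $\mathcal R$, and so $\rho(\gamma_y,w)<\varepsilon$. Thus the curves $\gamma_y$ form a Cauchy family as $y\to0$. By (P1) the trace of their limit is $B$.

If $H$ is bounded, apply a M\"obius transformation that sends a point of $H$ to $\infty$. Its inverse is Lipschitz near the image of $\partial H$, so it carries the Cauchy family just constructed to another Cauchy family.
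\end{proof}

\begin{uc}\label{dend}
Every plane dendroid is a continuous image of the pseudo-arc.
\end{uc}

\begin{proof}
Dendroids are tree-like \cite{coo}. So a plane dendroid has empty interior and connected complement, and it is the boundary of that complement. Apply Theorem \ref{bdry}.
\end{proof}

\begin{ue}
The absence of indecomposable subcontinua is not enough for Theorem \ref{bdry}, so Proposition \ref{wind} cannot be omitted. The standard example is the union $X$ of the unit circle and the spiral $\Sigma=\{(1+1/t)e^{it}:t\geq1\}$. It contains no indecomposable continuum, and it is the boundary of its unbounded complementary domain. Suppose that $f$ maps a chainable continuum onto $X$. Then $f$ has a continuous, hence bounded, argument. On each component of $f^{-1}(\Sigma)$ this argument differs from the parameter $t$ by a constant. But by boundary bumping, $t$ is unbounded on every such component.
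\end{ue}

\section{Continua with small complementary domains}

To cover all of $X$ we need two more facts about generalized paths.

\begin{ul}\label{union}
Let $\mathcal C$ be a nonempty totally bounded set of generalized paths with a common initial point. Then the closure of the union of their traces is the trace of a generalized path.
\end{ul}

\begin{proof}
For $\gamma\in\mathcal C$ let $\hat\gamma$ be $\gamma$ followed by its reverse. A concatenation of finitely many copies of $\hat\gamma$ is at distance $0$ from $\hat\gamma$. Choose finite sets $\mathcal C_1\subset\mathcal C_2\subset\dots\subset\mathcal C$ with $\mathcal C_n$ being $2^{-n}$-dense in $\mathcal C$. Assign each member of $\mathcal C_{n+1}$ to a nearest member of $\mathcal C_n$.

Let $\Gamma_1$ be a concatenation of the loops $\hat\gamma$ with $\gamma\in\mathcal C_1$. Obtain $\Gamma_{n+1}$ from $\Gamma_n$ by replacing each factor $\hat\gamma$ with a concatenation of the loops of all the members assigned to $\gamma$. Then $\rho(\Gamma_n,\Gamma_{n+1})\leq2^{-n}$, and the limit has the required trace.
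\end{proof}

\begin{ul}\label{join}
Let $Z$ be the trace of a generalized path. There is a totally bounded set of generalized paths with traces in $Z$ which contains a member joining any two given points of $Z$.
\end{ul}

\begin{proof}
Let $\mathcal U$ be the set of all paths in $[0,1]$ that start at $0$. We first show that $\mathcal U$ is totally bounded for $\rho$. Each member is uniformly within $2/n$ of a finite walk with steps $\pm1/n$. So it suffices to see that the walks of this kind in $[0,1]$ which start at an end of their range form finitely many classes at distance $0$.

Cut a nonconstant walk at its last visit to either end of its range. The first part is at distance $0$ from the walk straight across the range, or from the walk straight across and back. The second part has a shorter range and starts at an end of that range. Induction on the length of the range proves the claim.

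Now take $f_n$ and $p_n$ as in \eqref{cauchy}. If $n>N$ and $u\in\mathcal U$, then $f_n\circ u$ is within $2^{1-N}$ of $f_N\circ v$, where $v=p_N\circ\dots\circ p_{n-1}\circ u\in\mathcal U$. It follows that $\{f_n\circ u:n\geq1,\ u\in\mathcal U\}$ has compact closure $\mathcal D$. Given $z\in Z$, choose $t_n$ with $f_n(t_n)\to z$. The paths $t\mapsto f_n(t_nt)$ have a subsequential limit $\gamma_z\in\mathcal D$. It has trace in $Z$ and runs from $\lim f_n(0)$ to $z$. To join $z$ to $z'$, follow the reverse of $\gamma_z$ by $\gamma_{z'}$.
\end{proof}

\begin{ut}[Weak chainability]\label{main}
Let $X$ be an arcwise connected plane continuum. Suppose that for each $\varepsilon>0$ only finitely many complementary domains of $X$ have diameter greater than $\varepsilon$. Then $X$ is weakly chainable.
\end{ut}

\begin{proof}
List the complementary domains as $H_1,H_2,\dots$. By Theorem \ref{bdry} and Lemma \ref{join}, any two points of $\partial H_k$ are joined within $\partial H_k$ by a member of a totally bounded family $\mathcal D_k$. Fix $p\in X$.

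For $x\in X$ we define generalized paths $\gamma_x^k$ from $p$ to $x$. Each consists of at most $2^k$ straight segments, with ends in $X$ and missing $H_1\cup\dots\cup H_k$, which alternate with members of $\mathcal D_1\cup\dots\cup\mathcal D_k$. Let $\gamma_x^0$ be the segment from $p$ to $x$. To form $\gamma_x^k$, consider each straight piece of $\gamma_x^{k-1}$ that meets $H_k$. The smallest subsegment containing its intersection with $H_k$ has both ends in $\partial H_k$. Replace that subsegment by a member of $\mathcal D_k$ with the same ends. If the list of domains is finite, the sequence is eventually constant.

The replaced subsegments have disjoint interiors, and one replaced at stage $j$ lies in the convex hull of $\partial H_j$. Hence
$$\rho(\gamma_x^k,\gamma_x^l)\leq\sup_{j>k}\diam\partial H_j\qquad(l>k).$$
So $\gamma_x^k$ converges, uniformly in $x$, to a generalized path $\gamma_x$ from $p$ to $x$. Its trace misses each open set $H_k$, and so lies in $X$.

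For fixed $k$, each $\gamma_x^k$ is a concatenation of boundedly many factors taken from totally bounded families. By uniform convergence, $\{\gamma_x:x\in X\}$ is totally bounded. The union of the traces is $X$, so Lemmas \ref{union} and \ref{trace} complete the proof.
\end{proof}

\begin{uc}
Every arcwise connected plane continuum that does not separate the plane is a continuous image of the pseudo-arc.
\end{uc}

The proof of Theorem \ref{main} breaks down when a segment crosses infinitely many large domains, because the detours need not converge. What remains of Question 1 is the following.

\begin{uq}
Can the hypothesis on complementary domains be removed from Theorem \ref{main}?
\end{uq}

\begin{thebibliography}{99}

\bibitem{ag}H. Alt and M. Godau, Computing the Fr\'echet distance between two polygonal curves, Internat. J. Comput. Geom. Appl. 5 (1995), 75--91.

\bibitem{bin}R.H. Bing, Snake-like continua, Duke Math. J. 18 (1951), 653--663.

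\bibitem{coo}H. Cook, Tree-likeness of dendroids and $\lambda$-dendroids, Fund. Math. 68 (1970), 19--22.

\bibitem{fea}L. Fearnley, Characterizations of the continuous images of the pseudo-arc, Trans. Amer. Math. Soc. 111 (1964), 380--399.

\bibitem{hag1}C.L. Hagopian, A fixed point theorem for plane continua, Bull. Amer. Math. Soc. 77 (1971), 351--354.

\bibitem{hag2}C.L. Hagopian, Another fixed point theorem for plane continua, Proc. Amer. Math. Soc. 31 (1972), 627--628.

\bibitem{kup}W. Kuperberg, Uniformly pathwise connected continua, Studies in Topology, Academic Press, New York (1975), 315--324.

\bibitem{lel}A. Lelek, On weakly chainable continua, Fund. Math. 51 (1962), 271--282.

\bibitem{lip}D.S. Lipham, Meager composants of tree-like continua, arXiv:2204.02882 (2022).

\bibitem{min}P. Minc, A fixed point theorem for weakly chainable plane continua, Trans. Amer. Math. Soc. 317 (1990), 303--312.

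\bibitem{nad}S.B. Nadler Jr., Continuum Theory: An Introduction, Marcel Dekker, New York, 1992.

\bibitem{ot}L.G. Oversteegen and E.D. Tymchatyn, On span and weakly chainable continua, Fund. Math. 122 (1984), 159--174.

\bibitem{pom}Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, Berlin, 1992.

\bibitem{pra}J.R. Prajs (ed.), Open Problems in Continuum Theory, \url{https://sites.mst.edu/continua}.

\bibitem{rut}N.E. Rutt, Prime ends and indecomposability, Bull. Amer. Math. Soc. 41 (1935), 265--273.

\bibitem{sz}R. Sikorski and K. Zarankiewicz, On uniformization of functions (I), Fund. Math. 41 (1955), 339--344.

\bibitem{uy}H.D. Ursell and L.C. Young, Remarks on the theory of prime ends, Mem. Amer. Math. Soc. 3 (1951).

\end{thebibliography}
\end{document}
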